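\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\He}{\mathsf{He}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\title{The Chain Rule for Fourth Order Wasserstein Gradient Flows and Error Estimates for Minimizing Movement Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the fourth order equations
\[
\partial_tu-\nabla\cdot\big(u\,|\nabla\xi|^{q-2}\nabla\xi\big)=0,\qquad \xi=-\tfrac1\alpha u^{\alpha-1}\Delta u^\alpha,\qquad u\ge0,
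\]
are gradient flows in the $p$-Wasserstein space, $\frac1p+\frac1q=1$, in the full sense: the slope of the energy controls third derivatives, the chain rule holds, and every Minimizing Movement satisfies the energy dissipation equality. The result holds for $\frac12\le\alpha<p-\frac12$, in every dimension, in the presence of vacuum, and on smooth domains that need not be convex. It includes the thin film equation and the quantum drift diffusion equation.

For the latter equation on the torus we show that the gradient flow is unique and that the JKO scheme converges to it at an algebraic rate, uniformly in time, in every dimension and for every initial datum of finite energy. As an application, the Kernel-Density-Estimator Minimizing Movement Scheme converges for these fourth order models with an explicit, polynomial number of particles.
\end{abstract}

\section{Introduction}

Many mass preserving evolutions have the form
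\begin{equation}\label{pde}
\partial_tu-\nabla\cdot\big(u\,|\nabla\xi|^{q-2}\nabla\xi\big)=0,\qquad \xi=\frac{\delta\phi}{\delta u}(u),\qquad u\ge0,
\end{equation}
with $q\in(1,\infty)$. This paper deals with the energies
\begin{equation}\label{energy}
\phi(u):=\frac1{2\alpha^2}\int_\Omega|\nabla u^\alpha|^2\,\dd x,\qquad \xi=-\frac1\alpha u^{\alpha-1}\Delta u^\alpha,
\end{equation}
for which \eqref{pde} is of fourth order. For $q=2$ the main examples are the thin film equation
\[
\partial_tu+\nabla\cdot(u\nabla\Delta u)=0\qquad(\alpha=1)
\]
and the quantum drift diffusion, or Derrida--Lebowitz--Speer--Spohn (DLSS), equation
\begin{equation}\label{dlss}
\partial_tu+2\nabla\cdot\Big(u\nabla\frac{\Delta\sqrt u}{\sqrt u}\Big)=0\qquad(\alpha=\tfrac12),
\end{equation}
whose energy is one half of the Fisher information.

\subsection{The Minimizing Movement Approach}

Let $p$ be the conjugate exponent of $q$. The Minimizing Movement (JKO) scheme for $\phi$ and the Wasserstein distance $\W_p$ produces curves that satisfy an energy inequality \cite{AGS}. A \emph{chain rule} for $\phi$ turns this inequality into an equality and identifies the curves as solutions of \eqref{pde}. In the general theory, the chain rule, uniqueness and error estimates come from displacement convexity, which is not available for \eqref{energy}.

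Flei{\ss}ner \cite{F2} introduced a particle version of the scheme, the Kernel-Density-Estimator Minimizing Movement Scheme (KDE-MM-Scheme), for equations of second and fourth order. Her convergence theorem assumes the chain rule and requires the particle number to grow fast enough as the time step decreases. She verifies the chain rule and quantifies the growth for second order equations. For fourth order equations both points are left open there, and no error estimate is given.

\subsection{Main Results}

Throughout, $d\ge1$ is arbitrary and
\begin{equation}\label{range}
1<p<\infty,\qquad \tfrac12\le\alpha<p-\tfrac12 .
\end{equation}

\begin{itemize}
\item On the torus and on every smooth bounded domain, the relaxed slope of $\phi$ controls $u^{2\alpha-1/p}$ in $W^{3,q}$. The chain rule holds along every absolutely continuous curve on which the product of slope and speed is integrable. Hence every Minimizing Movement solves \eqref{pde} and satisfies
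\[
\phi(u_{t_2})+\int_{t_1}^{t_2}\!\!\int_\Omega u|\nabla\xi|^q\,\dd x\,\dd t=\phi(u_{t_1})\qquad\text{for all }0\le t_1\le t_2 .
\]
The upper bound in \eqref{range} is sharp for the underlying a priori estimate.

(see Proposition \ref{slope}, Theorems \ref{chain} and \ref{ede}, Remark \ref{sharp})

\item The gradient flow $u$ of the Fisher information on $\T^d$ is unique. If each step of the JKO scheme is solved up to an error $\gamma$, then
\[
\sup_{t\ge0}\big\|\sqrt{u_\tau(t)}-\sqrt{u_t}\big\|_{L^2}\le C(\tau+\gamma/\tau)^\kappa,\qquad\kappa=\kappa(d)>0 .
\]
The only assumption on the initial datum is that its energy is finite.

(see Theorem \ref{rate})

\item On $\T^d$ and for $\alpha\le1$, the KDE-MM-Scheme converges, along subsequences, to gradient flows with a particle number that is an explicit power of $1/\tau$. For \eqref{dlss} it converges at an algebraic rate.

(see Theorem \ref{kde})
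\end{itemize}

The exponent $\kappa$ given by the proof is small, and we do not claim that it is optimal. We make no claim of uniqueness outside the case $p=2$, $\alpha=\frac12$.

\textsf{Plan of the paper.} Section \ref{sec:lit} compares these results with earlier work. Sections \ref{sec:setting}--\ref{sec:chain} establish the gradient flow structure. Section \ref{sec:rate} contains the stability and error estimates for \eqref{dlss}. The KDE-MM-Scheme is treated in Section \ref{sec:kde}.

\section{Related Results from the Literature}\label{sec:lit}

For $p=2$, solutions were constructed from the JKO scheme by Gianazza, Savar\'e and Toscani \cite{GST} for $\alpha=\frac12$, and by Matthes, McCann and Savar\'e \cite{MMS} for $\frac12\le\alpha\le1$. The basic a priori estimate in both papers is of second order. Matthes and Pazukhina \cite{MP} name the case treated in \cite{GST} as the only fourth order example with a known chain rule, and point out that its transfer to the Dirichlet energy is not evident. We therefore claim no priority for the chain rule in the setting of \cite{GST}. For energies of Cahn--Hilliard type, Heinze, Hopf and Liero \cite{HHL} obtain an $H^2$ bound from the slope and an energy dissipation inequality on non-convex domains. Chain rules without displacement convexity for second order equations can be found in \cite{CS,F2}.

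Third order estimates in terms of the dissipation go back to Bernis \cite{Be} for thin films and to J\"ungel and Violet \cite{JV} for \eqref{dlss}, both in one dimension. Gr\"un's multidimensional version \cite{Gr} holds for a range of mobilities that excludes the linear one. Our proof uses integration by parts in the spirit of these papers and of \cite{JM06}. Its additional ingredient is a separate identity for the positive and for the negative part of $\Delta u^\alpha$. This yields a range of exponents that does not depend on $d$.

Weak solutions of \eqref{dlss} are in general not unique \cite{JM08}. The equation formally contracts the Hellinger distance, and Fischer \cite{Fi} used this to prove uniqueness in a suitable regularity class for $d\le3$. Matthes, Savar\'e and Schlichting \cite{MSS} constructed a canonical contraction semigroup on convex domains in every dimension. They note that a uniqueness theory for the weak solutions produced by other schemes is missing for $d\ge4$. We also start from the Hellinger contraction, but we need a truncated version that tolerates discretization errors. The dimensional gain used in Lemma \ref{trunc} is akin to the second order estimate of \cite{MSS}.

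Among the numerical approaches we mention the one-dimensional Lagrangian scheme of \cite{MO}, the BDF scheme of \cite{BEJ}, which has a convergence rate in a particular case, and the particle approximation of a fourth order equation in \cite{EF}. We know of no earlier rate for the Wasserstein JKO scheme of the Fisher information with general finite energy data.

\section{Fourth Order Gradient Flows and Minimizing Movements}

\subsection{Gradient Flows in $(\mathcal P(\overline\Omega),\W_p)$}\label{sec:setting}

Let $\Omega$ be either $\T^d=\mathbb R^d/\mathbb Z^d$, or a bounded connected open subset of $\mathbb R^d$ with smooth boundary and outer normal $\mathsf n$. On the torus, boundary terms and boundary conditions are void. The distance $\W_p$ is built from the flat or the Euclidean distance, respectively.

We identify measures with their densities and set $\phi(u)=+\infty$ unless $u^\alpha\in H^1(\Omega)$. Since $1/\alpha\le2$, the theorems of Poincar\'e and Rellich show that the sublevel sets of $\phi$ are compact in $L^1$. In particular $\phi$ is lower semicontinuous, and $\W_p$-convergence with bounded energy implies $L^1$-convergence.

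The local and the relaxed slope are
\begin{align*}
|\partial\phi|(u)&:=\limsup_{u'\to u}\frac{(\phi(u)-\phi(u'))^+}{\W_p(u,u')},\\
|\partial^-\phi|(u)&:=\inf\Big\{\liminf_j|\partial\phi|(u_j):\ u_j\to u,\ \sup_j\phi(u_j)<\infty\Big\};
\end{align*}
both are $+\infty$ where $\phi=+\infty$. An absolutely continuous curve $(u_t)$ has a metric derivative $|u'|$ and a tangent vector field $v$ with $\|v_t\|_{L^p(u_t)}=|u'|(t)$. It satisfies $\partial_tu+\nabla\cdot(uv)=0$ against test functions that are smooth up to the boundary \cite[Thm.~8.3.1]{AGS}.

A \emph{gradient flow} is a locally absolutely continuous curve with $\phi(u_0)<\infty$ and
\begin{equation}\label{edi}
\phi(u_t)+\frac1p\int_0^t|u'|^p+\frac1q\int_0^t|\partial^-\phi|^q(u)\le\phi(u_0)\qquad\text{for all }t\ge0 .
\end{equation}
The \emph{relaxed Minimizing Movement scheme} with time step $\tau$ and error $\gamma\ge0$ is
\begin{equation}\label{mm}
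J_m(u_\tau^m)\le\inf J_m+\gamma,\qquad J_m:=\phi+\frac1{p\tau^{p-1}}\W_p(\cdot,u_\tau^{m-1})^p .
\end{equation}
We put $u_\tau(0)=u_\tau^0$ and $u_\tau(t)=u_\tau^m$ for $t\in((m-1)\tau,m\tau]$.

We use the following result; see \cite[Thm.~3.4, Prop.~4.1]{F1} and, for general $p$, \cite[Thm.~3.13 and its proof, Rem.~3.16]{F2}. Its proof is purely metric and applies on the torus as well.
\begin{itemize}
\item[(MM)] Along a sequence $\tau\to0$, let $\gamma/\tau\to0$, $u^0_\tau\to u_0$ and $\phi(u_\tau^0)\to\phi(u_0)<\infty$. Then a subsequence of $u_\tau$ converges for every $t$ to a gradient flow. Moreover \eqref{edi} holds with $\limsup\phi(u_\tau(t))$ in place of $\phi(u_t)$.
\end{itemize}

It is convenient to work with
\[
a:=2-\frac1\alpha,\qquad\beta:=2+a(q-1),\qquad r:=\frac{3q}2,\qquad y:=\alpha\log u,\qquad s:=e^{\beta y/(3q)} .
\]
Condition \eqref{range} means $0\le a<4/(q+1)$, and
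\[
\xi=-\tfrac1\alpha e^{ay}V,\quad V:=\Delta y+|\nabla y|^2,\qquad ue^{aqy}=e^{\beta y},\qquad s^3=u^{2\alpha-1/p}.
\]

\begin{definition}[Regular densities]
A density $u$ of finite energy belongs to $\mathcal R$ if $s\in W^{1,3q}$, $s^2\in W^{2,r}$, $s^3\in W^{3,q}$ and $\partial_{\mathsf n}(s^2)=0$. The derivatives of $y$ up to order three, and hence $\nabla\xi$, are then defined a.e.\ on $\{u>0\}$. We set
\[
\N(u):=\int_{\{u>0\}}e^{\beta y}\big(1+|\nabla y|^{3q}+|\nabla^2y|^{r}+|\nabla^3y|^q\big)\dd x .
\]
\end{definition}

The quantity $\N(u)$ is comparable to $\|s\|^{3q}_{W^{1,3q}}+\|s^2\|^r_{W^{2,r}}+\|s^3\|^q_{W^{3,q}}$. Expressions containing derivatives of $y$ are extended by zero to $\{u=0\}$. We fix $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and put $\chi_k:=\chi(\cdot/k)$.

\subsection{The Slope Controls Third Derivatives}

The a priori estimate is stated in a form that applies to solutions of obstacle problems.

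\begin{lemma}[A priori estimate]\label{apriori}
Let $u$ be a probability density with $y\in W^{2,k}(\Omega)$ for all $k<\infty$ and $\partial_{\mathsf n}y=0$. Let $O\subset\Omega$ be open and $\Phi$ be Lipschitz on $\overline\Omega$. Assume that $e^{ay}V=\Phi$ a.e.\ in $O$ and $\nabla y=0$ a.e.\ outside $O$. Then
\begin{equation}\label{bernis}
\int_\Omega e^{\beta y}\big(1+|\nabla y|^{3q}+|\nabla^2y|^r\big)\le C\Big(1+\int_\Omega u|\nabla\Phi|^q\Big),\qquad C=C(\Omega,p,\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Write $\av f:=\int_\Omega e^{\beta y}f$ and
\[
g:=\nabla y,\quad G:=|g|^2,\quad H:=\nabla^2y,\quad N:=\frac{Hg\cdot g}G,\quad Z:=e^{-ay}\nabla\Phi,
\]
with $N=0$ where $g=0$. Note that $H=0$ a.e.\ on $\{g=0\}$ and that $\av{|Z|^q}=\int u|\nabla\Phi|^q$. Let $X:=\av{G^r}$ and $E:=\av{1+G^r+|V|^r}$. The $W^{2,r}$ estimate for the Neumann problem, applied to $s^2=e^{\beta y/r}$, gives $\av{|H|^r}\le CE$. So if \eqref{bernis} fails, there is a sequence along which $E\to\infty$ and $\av{|Z|^q}=o(E)$. We show that this is impossible.

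\emph{Step 1: negligible terms.} The functions $sE^{-1/(3q)}$ are bounded in $W^{1,3q}$. They tend to zero in measure because $\int u=1$, hence also in $L^{3q}$. Thus $\av1=o(E)$. By H\"older's inequality and $(r-\frac32)p=r$,
\[
\av{(G+|H|)^k}=o(E)\quad(0\le k<r),\qquad\av{|Z|(G+|V|)^{r-3/2}}=o(E).
\]
The trace inequality in $W^{1,1}$ then gives
\[
\int_{\partial\Omega}e^{\beta y}G^{r-1}\le C\av{G^{r-1}+G^{r-1/2}+G^{r-3/2}|H|}=o(E).
\]

\emph{Step 2: the sign and size of $V$.} Let $\eps\in(0,1)$ and $f:=(e^{-ay}\Phi)^\pm+\eps G$. We integrate the divergence of $e^{\beta y}f^{r-1}g$. This is legitimate also for $r<2$, since then $f^{r-2}|g|\le\eps^{r-2}G^{r-3/2}$. The divergence vanishes a.e.\ outside $O$, and we get
\[
0=\av{f^{r-1}(V+(\beta-1)G)}+(r-1)\av{f^{r-2}\big(\pm1_{\{\pm V>0\}}Z\cdot g-aV^\pm G+2\eps NG\big)} .
\]
For fixed $\eps$ the term with $Z$ is $o(E)$. The other terms differ from
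\[
\av{(V^\pm)^{r-1}(V+bG)},\qquad b:=\beta-1-a(r-1)=1-\frac{aq}2,
\]
by at most $C\eps^{\min(1,r-1)}E$. As $\eps$ is arbitrary, $\av{(V^\pm)^r}=\mp b\av{(V^\pm)^{r-1}G}+o(E)$. By Young's inequality,
\[
\av{(V^\pm)^r}\le\big((\mp b)^+\big)^rX+o(E).
\]
In particular $E=O(X)$. Along a subsequence the limits
\[
\bar V:=\lim\av{G^{r-1}V}/X,\qquad\bar N:=\lim\av{G^{r-1}N}/X
\]
exist, and by H\"older's inequality
\begin{equation}\label{between}
\bar V\text{ lies in the closed interval with endpoints $0$ and $-b$.}
\end{equation}

\emph{Step 3: a linear relation.} Integrating the divergence of $e^{\beta y}G^{r-1}g$ gives $\bar V+(3q-2)\bar N+\beta-1=0$. With $t:=\bar N+a/2$ this reads
\begin{equation}\label{linear}
\bar V+b+(3q-2)t=0 .
\end{equation}

\emph{Step 4: Bochner's identity.} Let $\omega=\omega(G):=(G+\eps)^{r-2}$. Then
\begin{multline*}
\int_\Omega e^{ay}V\,\nabla\cdot\big(e^{(\beta-a)y}\omega g\big)\\
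=\av{\omega|H|^2+2\omega'|Hg|^2+\omega G\big((\beta-2)N-aV\big)}+\int_{\partial\Omega}e^{\beta y}\omega\,(\nabla\mathsf n)g\cdot g .
\end{multline*}
Indeed, for smooth $y$ the left side is $-\av{\omega g\cdot(\nabla\Delta y+2Hg+aVg)}$. One integrates $\nabla\Delta y=\nabla\cdot H$ by parts and uses $Hg\cdot\mathsf n=-(\nabla\mathsf n)g\cdot g$ on $\partial\Omega$. The identity contains at most second derivatives, so it extends to our $y$ by density.

On the left we may replace $e^{ay}V$ by $\Phi$, which gives $-\av{\omega g\cdot Z}$. Where $g\ne0$, we split $H$ into its components along and orthogonal to $g$. With $m:=(3q-4)G/(G+\eps)>-1$ this shows
\[
\omega|H|^2+2\omega'|Hg|^2\ge\omega\Big((1+m)N^2+\frac1d(\Delta y-N)^2\Big).
\]
Let $\eps\to0$. Fatou's lemma and Step 1 yield
\[
\av{G^{r-2}\big(3(q-1)N^2+\tfrac1d(V-G-N)^2\big)+G^{r-1}\big(a(q-1)N-aV\big)}\le o(E).
\]
We divide by $X$ and apply the Cauchy--Schwarz inequality to the two squares:
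\begin{equation}\label{Q}
Q:=3(q-1)\bar N^2+a(q-1)\bar N-a\bar V\le-\frac1d(\bar V-1-\bar N)^2 .
\end{equation}

\emph{Step 5: conclusion.} By \eqref{linear},
\[
Q=3(q-1)t^2+aqt+a\Big(1-\frac{a(q+1)}4\Big).
\]
If $a=0$, then \eqref{Q} forces $t=\bar N=0$, so $\bar V=-1$ and \eqref{Q} becomes $0\le-4/d$. If $a>0$ and $t\ge0$, then $Q>0$ by \eqref{range}. If $a>0$ and $t<0$, then $\bar V>-b$, so $\bar V\le0$ by \eqref{between}. Since $\bar N<-a/2$, we get $Q\ge(q-1)\bar N(3\bar N+a)>0$. Each case contradicts \eqref{Q}.
\end{proof}

\begin{remark}[Sharpness]\label{sharp}
For $\alpha\ge p-\frac12$, estimate \eqref{bernis} fails on $\T^1$. Solve $w''=w^{1-a}$, $w(0)=\eps$, $w'(0)=0$. As $\eps\to0$, the solutions converge to $c|x|^{2/a}$, smoothly away from $0$. Glue them to a constant outside a fixed neighbourhood of $0$, and normalize $u=w^{1/\alpha}$. Then $\Phi$ is constant near $0$, so the right side of \eqref{bernis} stays bounded. The left side diverges, because $|x|^{2\beta/a-3q}=|x|^{4/a-q-2}$ is not integrable.
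\end{remark}

\begin{proposition}[Densities of finite slope]\label{slope}
If $|\partial^-\phi|(u)<\infty$, then $u\in\mathcal R$ and
\[
\|\nabla\xi\|_{L^q(u)}\le|\partial^-\phi|(u),\qquad\N(u)\le C\big(1+|\partial^-\phi|^q(u)\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: approximation.} Suppose first that $|\partial\phi|(u)<L$. Then $u$ is the only minimizer of $\phi+L\W_p(\cdot,u)$ in a small closed $\W_p$-ball around $u$. Let $u_\delta$ minimize
\[
\phi+L\big(\W_p(\cdot,u)^p+\delta\big)^{1/p}
\]
among the densities in this ball that are at least $\delta^{1/\alpha}$. Compare with the normalization of $\max(u,(2\delta)^{1/\alpha})$. The minimal values have upper limit at most $\phi(u)$ as $\delta\to0$. Hence $u_\delta\to u$ and $\phi(u_\delta)\to\phi(u)$, and $u_\delta$ lies in the open ball for small $\delta$.

\emph{Step 2: the Euler--Lagrange equation.} Put $w:=u_\delta^\alpha$. Let $\varphi$ be a Kantorovich potential from $u_\delta$ to $u$ for the cost $|x-x'|^p/p$. It is Lipschitz and satisfies $\|\nabla\varphi\|_{L^q(u_\delta)}=\W_p(u_\delta,u)^{p-1}$. It is unique up to a constant, because its gradient is determined a.e.\ by an optimal plan, $u_\delta>0$, and $\Omega$ is connected.

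Let $\eta\in H^1\cap L^\infty$ satisfy $w+t\eta\ge\delta$ for small $t>0$. Consider the competitors
\[
\rho_t:=\big(\delta+c(t)(w-\delta+t\eta)\big)^{1/\alpha},
\]
where $c(t)$ restores the mass. Then $\rho_t$ is differentiable in $L^1$ at $t=0$, and $c'(0)$ is a fixed multiple of $\int w^{1-a}\eta$. The normalized potentials $\varphi_t$ from $\rho_t$ to $u$ converge uniformly to $\varphi$ \cite[Thm.~1.52]{Sa}, and by duality
\[
\W_p(\rho_t,u)^p-\W_p(u_\delta,u)^p\le p\int\varphi_t(\rho_t-u_\delta).
\]
Minimality therefore gives
\begin{equation}\label{vi}
\int\nabla w\cdot\nabla\eta+\Phi_\delta w^{1-a}\eta\ge0,\qquad\Phi_\delta:=\alpha L\big(\W_p(u_\delta,u)^p+\delta\big)^{-1/q}\varphi+\text{const},
\end{equation}
with a constant independent of $\eta$. Note that $\|\nabla\Phi_\delta\|_{L^q(u_\delta)}\le\alpha L$.

We now use the classical Lewy--Stampacchia argument. For $0\le\zeta\in C^\infty(\overline\Omega)$, test \eqref{vi} with $\eta=\zeta$ and with $\eta=-\zeta\min((w-\delta)/\eps,1)$, and let $\eps\to0$. This gives $|\int\nabla w\cdot\nabla\zeta|\le\int|\Phi_\delta|w^{1-a}\zeta$. Thus $w$ solves a homogeneous Neumann problem with $|\Delta w|\le C_\delta w$. By bootstrapping, $w\in W^{2,k}$ for all $k<\infty$. In $O:=\{w>\delta\}$ we have $\Delta w=\Phi_\delta w^{1-a}$. Hence Lemma \ref{apriori} applies to $u_\delta$ and $\Phi_\delta$.

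\emph{Step 3: passage to the limit.} Let $L>|\partial^-\phi|(u)$. A diagonal argument gives such approximations $u_j,\Phi_j$ with $\delta_j\to0$, $u_j\to u$ in $L^1$ and $\|\nabla\Phi_j\|_{L^q(u_j)}\le\alpha L$. By Lemma \ref{apriori}, the functions $s_j$, $s_j^2$, $s_j^3$ converge weakly to $s$, $s^2$, $s^3$ in $W^{1,3q}$, $W^{2,r}$, $W^{2,q}$. The Neumann conditions and the bounds pass to the limit. Along a subsequence, $\nabla y_j\to\nabla y$ a.e.\ on $\{u>0\}$ and $u_j^{1/q}\nabla\Phi_j\rightharpoonup\Xi$ in $L^q$, with $\|\Xi\|_{L^q}\le\alpha L$.

Let $F\in C_c^\infty(\mathbb R)$ and $\Phi:=e^{ay}V$. For large $j$ we have $F(y_j)\Phi_j=F(y_j)e^{ay_j}V_j$, which converges weakly in $L^r$ to $F(y)\Phi$. Also $F(y_j)\nabla y_j$ converges strongly in $L^{r'}$, since $r'<3q$. Therefore
\begin{equation}\label{gradPhi}
\nabla\big(F(y)\Phi\big)=F(y)u^{-1/q}\,\Xi+F'(y)\Phi\nabla y .
\end{equation}
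Take $F(y)=\chi_k(y)u^{1/q}$. The right side is then dominated by $|\Xi|+Cs^3|V||\nabla y|\in L^q$. Letting $k\to\infty$ shows that $s^3V=u^{1/q}\Phi\in W^{1,q}$. The same cut-off shows that $s^3|\nabla y|^2\in W^{1,q}$. Now $\Delta(s^3)$ is a linear combination of these two functions. Elliptic regularity gives $s^3\in W^{3,q}$ and $\N(u)\le C(1+L^q)$.

Finally, \eqref{gradPhi} says that $\alpha u^{1/q}\nabla\xi=-\Xi$ on $\{u>0\}$. Let $L\downarrow|\partial^-\phi|(u)$.
\end{proof}

\subsection{Chain Rule and Energy Dissipation Equality}\label{sec:chain}

We first renormalize the continuity equation, in the spirit of \cite{DL}. Here the regularity comes from the density and not from the velocity.

\begin{lemma}[Renormalization]\label{renorm}
Let $(u,v)$ solve the continuity equation on $(0,T)\times\overline\Omega$, with $\iint u|v|^p<\infty$ and $s\in L^{3q}(0,T;W^{1,3q})$. If $B'\in C_c^\infty((0,\infty))$ and $\zeta$ is Lipschitz on $\overline\Omega$, then
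\[
\frac{\dd}{\dd t}\int_\Omega B(u)\zeta=\int_\Omega uv\cdot\nabla\big(B'(u)\zeta\big)\qquad\text{in }\mathcal D'(0,T).
\]
\end{lemma}

\begin{proof}
We first prove an interior version with a Lipschitz weight $J(x)>0$. Suppose that $\rho=Ju$ and $j=\rho v$ satisfy $\partial_t\rho+\nabla\cdot j=0$ in an open set in which $\zeta$ has compact support. Mollification in space gives
\begin{equation}\label{moll}
\frac{\dd}{\dd t}\int JB(\rho_\eps/J)\zeta=\int j_\eps\cdot\nabla\big(B'(\rho_\eps/J)\zeta\big).
\end{equation}
Write $\rho=\sigma^\theta$ with $\theta:=3q/(\alpha\beta)\le3q$, so that $\sigma=J^{1/\theta}s$. At points where $\rho_\eps$ lies in a fixed compact subset of $(0,\infty)$,
\[
|j_\eps|^p\le C(\rho|v|^p)_\eps,\qquad|\nabla\rho_\eps(x)|^{3q}\le C\eps^{-d}\int_{|x'-x|<\eps}|\nabla\sigma|^{3q}\,\dd x'.
\]
The first bound, and the second one for $\theta\ge1$, follow from H\"older's inequality. For $\theta<1$, let $m:=\sigma_\eps(x)\ge\rho_\eps(x)^{1/\theta}$, and use $|\sigma^\theta-m^\theta|\le m^{\theta-1}|\sigma-m|$ together with Poincar\'e's inequality.

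Thus $B'(\rho_\eps/J)\zeta\rightharpoonup B'(u)\zeta$ in $L^{3q}(0,T;W^{1,3q})$. Let $F\in C_c((0,\infty))$ equal $1$ on the support of $B'$. Then $F(\rho_\eps/J)j_\eps\to F(u)j$ strongly in $L^{(3q)'}$, because $(3q)'<p$. So we can pass to the limit in \eqref{moll}. With $J=1$ this proves the lemma for $\zeta$ supported in $\Omega$.

Near the boundary, let $R$ be the normal reflection of a tubular neighbourhood of $\partial\Omega$. Outside $\Omega$ put $u:=u\circ R$, $v:=(DR\,v)\circ R$ and $J:=|\det DR|$; inside put $J:=1$. Then $J$ is Lipschitz. Testing the original equation with $\zeta+\zeta\circ R$ shows that $(Ju,Juv)$ solves the continuity equation in the neighbourhood. Apply the interior version with $\zeta=\zeta\circ R$. Both sides are then twice the corresponding integrals over $\Omega$. A partition of unity completes the proof.
\end{proof}

\begin{theorem}[Chain rule]\label{chain}
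Assume \eqref{range}. Let $(u_t)_{t\in[0,T]}$ be absolutely continuous in $\W_p$, with tangent vector field $v$ and $\phi(u_0)<\infty$. Suppose that
\[
\int_0^T|\partial^-\phi|(u_t)\,|u'|(t)\,\dd t<\infty .
\]
Then $t\mapsto\phi(u_t)$ is absolutely continuous on $[0,T]$, and
\[
\frac{\dd}{\dd t}\phi(u_t)=\int_\Omega u_t\nabla\xi_t\cdot v_t\,\dd x\qquad\text{for a.e. }t,
\]
where the right side is read as $0$ if $|u'|(t)=0$. In particular, $|\partial^-\phi|$ is a strong upper gradient.
\end{theorem}

\begin{proof}
We may assume that the curve is not constant. The assertion is preserved under absolutely continuous nondecreasing changes of time. Parametrize by arc length, and then take $\int(1+|\partial^-\phi|)^{1-q}$ as the new time. The speed becomes $(1+|\partial^-\phi|)^{q-1}$, and we have $|u'|\in L^p$ and $|\partial^-\phi|(u)\in L^q$. By Proposition \ref{slope}, $\int\N(u_t)\,\dd t<\infty$. We extend the curve beyond its endpoints by reflection in time.

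Define $B_k$ by $B_k(0)=0$ and $B_k'(u)=\chi_k(y)u^{\alpha-1}$. Put $f:=B_k(u)$ and $\phi_k(u):=\frac12\int|\nabla f|^2$. Then $\phi_k(u)\to\phi(u)$ whenever $\phi(u)<\infty$. The bound on $\N$ gives
\[
f\in L^2_tH^1_x,\qquad\Delta f\in L^q_tW_x^{1,q}\cap L^r_{t,x},\qquad\partial_{\mathsf n}f=0 .
\]
By Lemma \ref{renorm} and density, for all $\zeta\in W^{1,q}\cap L^r$,
\[
\frac{\dd}{\dd t}\int f\zeta=\int A\cdot\nabla\zeta+A_0\zeta,\qquad A:=uB_k'(u)v,\quad A_0:=uv\cdot\nabla B_k'(u).
\]
Here $A\in L^p_{t,x}$ and $A_0\in L^{r'}_{t,x}$, because $\frac1p+\frac1{3q}=\frac1{r'}$.

The exponents are exactly dual to those of $\Delta f$, so the usual Lions--Magenes argument applies. The mollifications in time satisfy
\[
\frac{\dd}{\dd t}\frac12\int|\nabla f^\eps|^2=-\int A^\eps\cdot\nabla\Delta f^\eps+A_0^\eps\Delta f^\eps .
\]
The same identity for $f^\eps-f^{\eps'}$ shows that $f^\eps$ converges in $C([0,T];H^1)$. Hence $f$ has a continuous representative, and
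\begin{equation}\label{chaink}
\phi_k(u_{t_2})-\phi_k(u_{t_1})=\int_{t_1}^{t_2}\!\!\int uv\cdot\nabla\xi_k
\end{equation}
at all times $t_1,t_2$ at which $f$ agrees with it. Here
\[
\xi_k:=-B_k'(u)\Delta f=\chi_k(y)^2\xi-\tfrac1\alpha\chi_k(y)\chi_k'(y)e^{ay}|\nabla y|^2 .
\]
We have $\nabla\xi_k\to\nabla\xi$ a.e.\ on $\{u>0\}$ and, uniformly in $k$,
\[
u^{1/q}|\nabla\xi_k|\le Cs^3\big(|\nabla^3y|+|\nabla^2y||\nabla y|+|\nabla y|^3\big)\in L^q_{t,x}.
\]
Letting $k\to\infty$ in \eqref{chaink} proves the integrated chain rule for a.e.\ $t_1,t_2$.

Consequently $\phi(u_t)$ is essentially bounded, and then bounded by lower semicontinuity. So $u\in C([0,T];L^1)$, and $B_k(u_t)$ is itself the continuous representative. Thus \eqref{chaink} and its limit hold for all $t_1,t_2$.
\end{proof}

\begin{theorem}[Energy dissipation equality]\label{ede}
Assume \eqref{range}. Every $u_0$ with $\phi(u_0)<\infty$ is the initial value of a gradient flow. Every gradient flow satisfies $\N(u)\in L^1_{\rm loc}([0,\infty))$ and, for a.e.\ $t$,
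\[
v_t=-|\nabla\xi_t|^{q-2}\nabla\xi_t\quad u_t\text{-a.e.},\qquad|u'|^p(t)=|\partial^-\phi|^q(u_t)=\int u_t|\nabla\xi_t|^q .
\]
It thus solves \eqref{pde} with Neumann and no-flux boundary conditions. Moreover,
\[
\phi(u_{t_2})+\int_{t_1}^{t_2}\!\!\int u|\nabla\xi|^q=\phi(u_{t_1})\qquad\text{for all }0\le t_1\le t_2 .
\]
Along the subsequence in {\rm(MM)}, $\phi(u_\tau(t))\to\phi(u_t)$ for every $t$.
\end{theorem}

\begin{proof}
Existence follows from (MM). By \eqref{edi}, Theorem \ref{chain} applies. With Young's inequality and Proposition \ref{slope} it gives
\begin{align*}
\phi(u_0)-\phi(u_t)=-\int_0^t\!\!\int u\nabla\xi\cdot v&\le\int_0^t\!\!\int u\Big(\frac{|v|^p}p+\frac{|\nabla\xi|^q}q\Big)\\
&\le\int_0^t\Big(\frac{|u'|^p}p+\frac{|\partial^-\phi|^q(u)}q\Big).
\end{align*}
By \eqref{edi} both inequalities are equalities, which gives the stated identities. The convergence of the energies follows from the last part of (MM) and lower semicontinuity.
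\end{proof}

\subsection{Stability and Convergence Rates for Quantum Drift Diffusion}\label{sec:rate}

In this section $\Omega=\T^d$, $p=2$ and $\alpha=\frac12$. We write
\begin{gather*}
\He(u_1,u_2):=\|\sqrt{u_1}-\sqrt{u_2}\|_{L^2},\qquad S(u):=u\nabla^2\log u=\nabla^2u-4\nabla\sqrt u\otimes\nabla\sqrt u,\\
\mathcal D(u):=\int u\big(|\nabla^2\log u|^2+|\nabla\log u|^4\big).
\end{gather*}
For $u\in\mathcal R$ we have $\sqrt u\in H^3$, and differentiation gives $u\nabla\xi=-\nabla\cdot S(u)$. Hence gradient flows solve $\partial_tu+\nabla^2:S(u)=0$.

We need two elementary facts. First, joint convexity of $\He^2$ gives $\He(u,e^{\vartheta\Delta}u)^2\le C\vartheta\phi(u)$. Combining this with $\|e^{\vartheta\Delta}(u_1-u_2)\|_{L^1}\le C\vartheta^{-1/2}\W_1(u_1,u_2)$, we get
\begin{equation}\label{interp}
\He(u_1,u_2)\le C\,\W_1(u_1,u_2)^{1/3}\quad\text{on sublevel sets of }\phi .
\end{equation}
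Second, let $u\in\mathcal R$ and $\psi=\log u$. Integrate the divergences of $\chi_k(\psi)u|\nabla\psi|^2\nabla\psi$ and of $\chi_k(\psi)S(u)\nabla\psi$, and let $k\to\infty$. This gives the familiar relations $c\,\mathcal D(u)\le\int u|\nabla^2\psi|^2=\int u\nabla\xi\cdot\nabla\psi$; cf.\ \cite{GST,JM08}. Poincar\'e's inequality gives $\He(u,1)^2\le C\phi(u)$ and $\phi(u)\le C\mathcal D(u)$. With Proposition \ref{slope} we obtain
\begin{equation}\label{loja}
\He(u,1)^2\le C\phi(u),\qquad\phi(u)\le C|\partial^-\phi|^2(u).
\end{equation}

The Hellinger contraction is obtained by testing the equation for $u_1$ with $\sqrt{u_2/u_1}$. This function is too singular where $u_1\ll u_2$ to be paired with an error term. The next lemma weakens the singularity, at the price of an arbitrarily small defect.

\begin{lemma}[Truncated Hellinger contraction]\label{trunc}
There are $c,C>0$, depending only on $d$, with the following property. For every $\eps\in(0,1)$ there is a smooth even function $\mu:\mathbb R\to(0,1]$ with
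\[
\mu\ge c\ \text{ on }[-1,1],\qquad|\mu'|+|\mu''|\le C\mu,\qquad\mu(z)\le C\eps^{-48d}e^{-|z|/4},
\]
such that $A_1(z):=\int_0^ze^{-t/2}\mu(t)\,\dd t$ and $A_2(z):=A_1(-z)$ satisfy
\begin{equation}\label{almost}
\sum_{i=1}^2\int S(U_i):\nabla^2A_i(z)\ge c\eps\int\sqrt{U_1U_2}\,\mu(z)\big(|\nabla^2z|^2+|\nabla z|^4\big)-C\eps\sum_{i=1}^2\mathcal D(U_i)
\end{equation}
for all smooth positive $U_1,U_2$, where $z:=\log(U_1/U_2)$.
\end{lemma}

\begin{proof}
Let $\lambda:=1/(192d)$. For $z\ge0$ put
\[
R:=(1+\eps e^{\lambda z})^{-1/(4\lambda)},\qquad\rho:=-\frac{R'}R=\frac14\,\frac{\eps e^{\lambda z}}{1+\eps e^{\lambda z}} .
\]
Fix a smooth even function $\ell$ with $\ell(z)=|z|$ for $|z|\ge1$ and $0\le\ell\le1$ otherwise. Define
\[
P:=(2\rho R)\circ\ell,\qquad B:=\big((\tfrac12-\rho)R\big)\circ\ell,\qquad\mu:=P+B .
\]
We have $\eps/8\le\rho\le\frac14$, $0\le\rho'\le\lambda\rho$ and $|\rho''|\le\lambda^2\rho$. This gives the stated bounds on $\mu$. For $z\ge1$ it also gives $(\log B)''\ge-2\lambda\rho$ and
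\begin{equation}\label{PB}
\begin{gathered}
P'+2B'=-\tfrac12P,\qquad B'\le0,\qquad B(\log B)''\ge-\tfrac\lambda2P,\\
\tfrac\eps3\mu\le P\le\min(2B,\eps e^{z/2}).
\end{gathered}
\end{equation}

Write $\psi_i:=\log U_i$, $\sigma:=\frac12(\psi_1+\psi_2)$, $\Gamma:=|\nabla z|^2$, and $[M]:=M\nabla z\cdot\nabla z$ for a matrix $M$. Direct differentiation shows that the left side of \eqref{almost} is
\[
\int e^\sigma\Big(\mu\big(|\nabla^2z|^2-[\nabla^2\sigma]\big)+\mu'[\nabla^2z]\Big).
\]
We use Bochner's identity
\[
\int e^f(\Delta z+\nabla f\cdot\nabla z)^2=\int e^f\big(|\nabla^2z|^2-[\nabla^2f]\big)
\]
with $f=\sigma+\log B(z)$. Setting $Lz:=\Delta z+\nabla f\cdot\nabla z$, the left side of \eqref{almost} becomes $\int e^\sigma I$, where
\[
I:=P\big(|\nabla^2z|^2-[\nabla^2\sigma]\big)+(P'+2B')[\nabla^2z]+B(Lz)^2+B(\log B)''\Gamma^2 .
\]
We estimate $I$ pointwise.

Let $z\ge1$. By \eqref{PB} and $\psi_1=\sigma+z/2$, the first two terms of $I$ add up to $P(|\nabla^2z|^2-[\nabla^2\psi_1])$. Moreover
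\[
Lz=\Delta z+\nabla\psi_1\cdot\nabla z+(B'/B-\tfrac12)\Gamma .
\]
Since $B'\le0$, this implies $\Gamma\le4(|Lz|+\sqrt d\,|\nabla^2z|+|\nabla\psi_1|^2)$. Using $P\le2B$ we get
\[
\tfrac12P|\nabla^2z|^2+B(Lz)^2\ge\frac P{2d}\big(d|\nabla^2z|^2+(Lz)^2\big)\ge2\lambda P\Gamma^2-P|\nabla\psi_1|^4 .
\]
Together with \eqref{PB} and Young's inequality for $[\nabla^2\psi_1]$, this gives
\[
I\ge\tfrac12P|\nabla^2z|^2+\lambda P\Gamma^2-CP\big(|\nabla^2\psi_1|^2+|\nabla\psi_1|^4\big).
\]
This is the required bound, because $P\ge\eps\mu/3$ and $e^\sigma P\le\eps U_1$. The case $z\le-1$ follows by exchanging $U_1$ and $U_2$.

For $|z|\le1$ the functions $P,P',B',B''$ are $O(\eps)$, $B\ge c$, and $e^\sigma\le2\min(U_1,U_2)$. Drop $B(Lz)^2\ge0$. The remaining terms of $e^\sigma I$, and also $\eps e^\sigma\mu(|\nabla^2z|^2+\Gamma^2)$, are bounded in absolute value by $C\eps\sum_iU_i(|\nabla^2\psi_i|^2+|\nabla\psi_i|^4)$. This proves \eqref{almost}.
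\end{proof}

Let $\|\cdot\|_*$ denote the norm dual to $C^2(\T^d)$.

\begin{proposition}[Stability under weak residuals]\label{stab}
For $i=1,2$ let $u_i,\tilde u_i$ be measurable curves of probability densities on $[0,T]$ with energy at most $E$. Assume that $u_i$ is absolutely continuous with respect to $\|\cdot\|_*$, that $\tilde u_i(t)\in\mathcal R$ for a.e.\ $t$, and that
\[
\int_0^T\N(\tilde u_i)\le\Lambda,\qquad\int_0^T\Big(\|\partial_tu_i+\nabla^2:S(\tilde u_i)\|_*+\W_1(u_i,\tilde u_i)\Big)\le\delta .
\]
Then, with $\kappa_0=\kappa_0(d)>0$ and $C=C(d,E)$,
\[
\sup_{t\le T}\He(u_1(t),u_2(t))^2\le C\Big(\He(u_1(0),u_2(0))^2+(1+\Lambda)\delta^{\kappa_0}\Big).
\]
\end{proposition}

\begin{proof}
We may assume $0<\delta<1$. Let $\eps,\vartheta\in(0,1)$, and put
\[
U_i:=e^{\vartheta\Delta}u_i+\vartheta,\qquad\tilde U_i:=e^{\vartheta\Delta}\tilde u_i+\vartheta,\qquad z:=\log\frac{U_1}{U_2},\qquad\tilde z:=\log\frac{\tilde U_1}{\tilde U_2}.
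\]
Then $\He(u_i,U_i)^2+\He(\tilde u_i,\tilde U_i)^2\le C\vartheta$.

\emph{Step 1: the divergence.} Let $\Theta:=U_1A_1(z)+U_2A_2(z)$, so that $\partial\Theta/\partial U_i=A_i(z)$. We have $\Theta=U_2F(U_1/U_2)$ with $F(1)=F'(1)=0$ and $F''(x)=x^{-3/2}\mu(\log x)$. Hence, uniformly in $\eps$,
\[
c\big(\sqrt{U_1}-\sqrt{U_2}\big)^2\le\Theta\le2\big(\sqrt{U_1}-\sqrt{U_2}\big)^2 .
\]
The bounds $U_i,\tilde U_i\ge\vartheta$ and the bounds on the derivatives of the heat kernel give some $k=k(d)$ such that, uniformly in $\eps$,
\[
\|A_i(z)\|_{C^2}\le C\vartheta^{-k},\qquad\|A_i(z)-A_i(\tilde z)\|_{C^2}\le C\vartheta^{-k}\sum_j\W_1(u_j,\tilde u_j).
\]
Also $\|e^{\vartheta\Delta}S(\tilde u_i)\|_{L^1}\le C/\vartheta$. Therefore
\begin{equation}\label{ddt}
\frac{\dd}{\dd t}\int\Theta=-\sum_i\int e^{\vartheta\Delta}S(\tilde u_i):\nabla^2A_i(\tilde z)+\mathsf e(t),\qquad\int_0^T|\mathsf e|\le C\vartheta^{-k-1}\delta .
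\end{equation}

\emph{Step 2: the commutator.} Omit the index $i$, and write $\tilde w=\sqrt{\tilde u}$ and $\N=\N(\tilde u)\ge1$. Then
\[
e^{\vartheta\Delta}S(\tilde u)=S(\tilde U)-M,\qquad M:=4e^{\vartheta\Delta}(\nabla\tilde w\otimes\nabla\tilde w)-\frac{\nabla\tilde U\otimes\nabla\tilde U}{\tilde U}.
\]
The matrix $M$ is positive semidefinite by the Cauchy--Schwarz inequality. It is small in $L^1$:
\[
\int\operatorname{tr}M=4\int\Big(|\nabla\tilde w|^2-|\nabla\tilde U^{1/2}|^2\Big)\le-8\int\Delta\tilde w\,(\tilde w-\tilde U^{1/2})\le C\vartheta^{1/2}\N .
\]
H\"older's inequality gives $(\operatorname{tr}M)^3\le\tilde U^2e^{\vartheta\Delta}(\tilde u|\nabla\log\tilde u|^6)$, so $\int|M|^3/\tilde U^2\le C\N$. This is where the third order estimate enters. By interpolation,
\[
\int\tilde U|M/\tilde U|^{8/3}\le C\vartheta^{1/12}\N .
\]
The weight $\mathsf m:=(\tilde U_1\tilde U_2)^{1/2}\mu(\tilde z)$ is at most $C\eps^{-48d}\tilde U_i^{3/4}\tilde U_{3-i}^{1/4}$ for both $i$. Hence
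\begin{equation}\label{comm}
\int\mathsf m\,|M_i/\tilde U_i|^2\le C\eps^{-48d}\vartheta^{1/16}\N(\tilde u_i).
\end{equation}

\emph{Step 3: conclusion.} The functional $\mathcal D(U)$ is comparable to $\int(|\nabla^2U|^2/U+|\nabla U|^4/U^3)$. The latter is convex and decreases when a constant is added. So $\mathcal D(\tilde U_i)\le C\N(\tilde u_i)$. Furthermore,
\[
|M_i:\nabla^2A_i(\tilde z)|\le C\mathsf m\,|M_i/\tilde U_i|\big(|\nabla^2\tilde z|+|\nabla\tilde z|^2\big).
\]
Insert \eqref{almost} into \eqref{ddt}, and absorb this term by Young's inequality and \eqref{comm}. After integration in time, and since $\He(U_1,U_2)\le\He(u_1,u_2)$, we get
\begin{multline*}
\He(u_1(t),u_2(t))^2\le C\Big(\He(u_1(0),u_2(0))^2\\
+\big(\eps+\eps^{-48d-1}\vartheta^{1/16}\big)\Lambda+\vartheta+\vartheta^{-k-1}\delta\Big).
\end{multline*}
Choose $\vartheta=\delta^{1/(k+2)}$ and $\eps=\vartheta^{1/(16(48d+2))}$.
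\end{proof}

\begin{theorem}[Uniqueness and convergence rate]\label{rate}
Let $\Omega=\T^d$, $p=2$, $\alpha=\frac12$ and $\phi(u_0)\le E$. There is exactly one gradient flow $u$ starting from $u_0$. Every solution of \eqref{mm} with $\phi(u_\tau^0)\le E$ satisfies
\[
\sup_{t\ge0}\He(u_\tau(t),u_t)\le C\Big(\He(u_\tau^0,u_0)+(\tau+\gamma/\tau)^\kappa\Big),
\]
where $\kappa=\kappa(d)>0$ and $C=C(d,E)$.
\end{theorem}

\begin{proof}
By Theorem \ref{ede}, a gradient flow satisfies the assumptions of Proposition \ref{stab} with $\tilde u=u$, $\delta=0$ and $\Lambda=C(1+T)$. This gives uniqueness.

For the error estimate we may assume $\omega:=\tau+\gamma/\tau\le\frac12$. Write $u^m=u_\tau^m$, $d_m:=\W_2(u^m,u^{m-1})$ and $\varrho:=\sqrt{2\tau\gamma}$. Then
\begin{equation}\label{onestep}
\phi(u^m)+\frac{d_m^2}{2\tau}\le\phi(u^{m-1})+\gamma .
\end{equation}
An approximate minimizer need not be regular. As in Ekeland's principle, we compare it with a minimizer $\tilde u^m$ of $J_m+\W_2(\cdot,u^m)^2/(2\tau)$. Minimality and \eqref{mm} give
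\begin{equation}\label{ekeland}
\W_2(\tilde u^m,u^m)\le\varrho,\qquad\phi(\tilde u^m)\le J_m(u^m),\qquad|\partial\phi|(\tilde u^m)\le\frac{d_m+2\varrho}\tau .
\end{equation}

\emph{Large times.} By \eqref{mm}, \eqref{loja} and \eqref{ekeland},
\[
\phi(u^m)\le J_m(\tilde u^m)+\gamma\le C(d_m^2+\varrho^2)/\tau^2 .
\]
So \eqref{onestep} yields $(1+c\tau)\phi(u^m)\le\phi(u^{m-1})+2\gamma$, and therefore $\phi(u^m)\le Ee^{-c'm\tau}+C\gamma/\tau$. Likewise $\phi(u_t)\le Ee^{-ct}$. By \eqref{loja}, the claim holds for $t\ge T:=C_0\log(1/\omega)$, with a suitable $C_0=C_0(d)$.

\emph{Times $t\le T$.} The energies of $u^m$ and $\tilde u^m$ are bounded, and $d_m^2\le C\tau$. Sums below run over $m\tau\le T+1$. By \eqref{onestep}, \eqref{ekeland} and Proposition \ref{slope},
\[
\sum d_m^2\le C\tau(1+T),\qquad\sum\tau\N(\tilde u^m)\le C(1+T).
\]
For a smooth vector field $\eta$, a change of variables shows that the derivative of $\phi((\mathrm{id}+\epsilon\eta)_\#\tilde u^m)$ at $\epsilon=0$ is $\int S(\tilde u^m):\nabla\eta$. Let $\pi,\pi'$ be optimal plans from $\tilde u^m$ to $u^{m-1}$ and to $u^m$. Minimality of $\tilde u^m$ gives
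\[
\tau\int S(\tilde u^m):\nabla\eta=\int\eta(x)\cdot(x'-x)\,\dd(\pi+\pi'),
\]
where $x'-x$ denotes a shortest displacement. Taking $\eta=\nabla\zeta$ and using Taylor's formula, we find
\[
\|u^m-u^{m-1}+\tau\nabla^2:S(\tilde u^m)\|_*\le C(d_m^2+\varrho).
\]
Let $u_1$ be the piecewise affine interpolation of $(u^m)$; its energy is bounded because $\phi$ is convex. Let $\tilde u_1$ be the piecewise constant interpolation of $(\tilde u^m)$. Proposition \ref{stab} applies with $u_2=\tilde u_2=u$ and
\[
\Lambda=C(1+T),\qquad\delta=C(1+T)\sqrt\omega .
\]
By \eqref{interp}, $\He(u_1(t),u_\tau(t))\le C\tau^{1/6}$. The logarithmic factors $1+T$ are absorbed by decreasing the exponent.
\end{proof}

\section{The KDE-MM-Scheme for Fourth Order Equations}\label{sec:kde}

Let $\Omega=\T^d$, assume \eqref{range}, and let $\alpha\le1$. Then $\phi(u)=\frac12\int|\nabla u|^2/u^{2-2\alpha}$ is convex in the usual linear sense. Fix a probability density $\K\in C_c^2(\mathbb R^d)$, and let $\K_h$ be the periodization of $h^{-d}\K(\cdot/h)$. For $Y=(y_1,\dots,y_n)\in(\T^d)^n$ put
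\[
\hat u_Y:=\frac1n\sum_{i=1}^n\K_h(\cdot-y_i),\qquad\bar p:=\max(p,2).
\]

\subsection{Definition and Kernel Density Approximation}

\begin{definition}[KDE-MM-Scheme, cf.\ \cite{F2}]
Given $Y^0$, choose $Y^m$ such that
\[
\Psi_m(Y^m)\le\min\big\{\inf\Psi_m+\gamma,\ \Psi_m(Y^{m-1})\big\},
\]
where
\[
\Psi_m(Z):=\phi(\hat u_Z)+\frac1{p\tau^{p-1}n}\sum_{i=1}^n|z_i-y_i^{m-1}|^p .
\]
The discrete solution $u_\tau$ is the piecewise constant interpolation of $u_\tau^m:=\hat u_{Y^m}$.
\end{definition}

The second entry of the minimum only says that a step is rejected if it is worse than not moving.

\begin{lemma}[Approximation in energy]\label{approx}
There are $h_0,C>0$ with the following property. Let $h\le h_0$, $n\ge3$ and
\begin{equation}\label{nh}
nh^{2d+2\bar p+2}\ge\log n .
\end{equation}
Let $\phi(u)<\infty$, and let $Y$ be an i.i.d.\ sample of size $n$ from $(1-h^{\bar p})u+h^{\bar p}$. Then, with probability at least $1-n^{-2}$,
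\[
\W_p(\hat u_Y,u)\le Ch,\qquad\phi(\hat u_Y)\le\phi(u)+Ch(1+\phi(u)),
\]
and, if $\alpha=\frac12$, also $\He(\hat u_Y,u)^2\le Ch^2(1+\phi(u))$.
\end{lemma}

\begin{proof}
Let $U:=\mathbb E\hat u_Y=(1-h^{\bar p})\K_h*u+h^{\bar p}$. Then $U\ge h^{\bar p}$, and $\phi(U)\le\phi(u)$ by convexity. Apply Hoeffding's inequality at the points of a grid of mesh $1/n$, and use $\K\in C^2_c$ between them. With probability at least $1-n^{-2}$,
\[
\|\hat u_Y-U\|_\infty+h\|\nabla\hat u_Y-\nabla U\|_\infty\le Ch^{-d}\sqrt{\frac{\log n}n}+\frac{Ch^{-d-1}}n\le Ch^{\bar p+1}.
\]
On this event $\hat u_Y\ge(1-Ch)U$. Since $-\frac12\le\alpha-1\le0$,
\[
\|\hat u_Y^{\alpha-1}\nabla\hat u_Y\|_{L^2}\le(1+Ch)\big(\|U^{\alpha-1}\nabla U\|_{L^2}+Ch^{\bar p/2}\big),
\]
which gives the energy bound. Both $\W_p^p$ and $\He^2$ are bounded by a multiple of the $L^1$ distance, and $\|\hat u_Y-\K_h*u\|_{L^1}\le Ch^{\bar p}$. It remains to note that $\W_p(\K_h*u,u)\le Ch$, and that $\He(\K_h*u,u)^2\le Ch^2\phi(u)$ for $\alpha=\frac12$.
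\end{proof}

\subsection{Selection of Parameters and Convergence}

\begin{theorem}[Convergence of the KDE-MM-Scheme]\label{kde}
Let $\phi(u_0)<\infty$. For small $\tau>0$ choose $h\le\tau^2$, $\gamma\le\tau^2$ and $n\ge3$ satisfying \eqref{nh}. Start the scheme from an i.i.d.\ sample from $(1-h^{\bar p})u_0+h^{\bar p}$.
\begin{itemize}
\item[(i)] Let $\tau_k\to0$, with strictly increasing sample sizes. Almost surely, every subsequence of $(u_{\tau_k})$ has a further subsequence that converges at every time, in $\W_p$ and in energy, to a gradient flow starting from $u_0$. This limit solves \eqref{pde} and satisfies the energy dissipation equality.
\item[(ii)] Let $p=2$ and $\alpha=\frac12$, and let $u$ be the gradient flow starting from $u_0$. With probability at least $1-n^{-2}$,
\[
\sup_{t\ge0}\He(u_\tau(t),u_t)\le C\tau^{\kappa'},
\]
where $\kappa'=\kappa'(d)>0$ and $C=C(d,\K,\phi(u_0))$.
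\end{itemize}
For $p=2$ one may take $h=\tau^2$ and $n=\lceil\tau^{-4d-13}\rceil$.
\end{theorem}

\begin{proof}
We work on the event of Lemma \ref{approx} for the initial sample. Then $\phi(u_\tau^m)\le\phi(u_\tau^0)\le C$ for all $m$. We claim that $(u_\tau^m)$ solves \eqref{mm} with error $C\tau^{1+1/p}$.

Let $u^*$ minimize $J_m$, and put $D:=\W_p(u^*,u_\tau^{m-1})$. Since $J_m(u^*)\le\phi(u_\tau^{m-1})$, we have $\phi(u^*)\le C$ and $D\le C\tau^{1/q}$. By Lemma \ref{approx} there is a configuration $Z$ with $\phi(\hat u_Z)\le\phi(u^*)+Ch$ and $\W_p(\hat u_Z,u^*)\le Ch$.

Every Kernel Density Estimator is within distance $Ch$ of its empirical measure. Optimal transport between two empirical measures with $n$ points is realized by a permutation. After relabelling $Z$, therefore,
\[
\frac1n\sum_i|z_i-y_i^{m-1}|^p\le(D+Ch)^p\le D^p+Ch\tau^{(p-1)/q}.
\]
Thus $\Psi_m(Z)\le\inf J_m+Ch\tau^{-1/q}$. On the other hand, translating each kernel from $y_i^{m-1}$ to $y_i^m$ shows that $J_m(u_\tau^m)\le\Psi_m(Y^m)$. Hence
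\[
J_m(u_\tau^m)\le\inf J_m+\gamma+Ch\tau^{-1/q}\le\inf J_m+C\tau^{1+1/p},
\]
as claimed.

For (i), the Borel--Cantelli lemma shows that almost surely the event above occurs for all large $k$. Then $u^0_{\tau_k}\to u_0$, and $\phi(u^0_{\tau_k})\to\phi(u_0)$ by Lemma \ref{approx} and lower semicontinuity. Now apply (MM) and Theorem \ref{ede}. Statement (ii) follows from Theorem \ref{rate}, since $\He(u_\tau^0,u_0)\le Ch$.
\end{proof}

\end{document}
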